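\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pair}[2]{\langle #1,\alpha_{#2}^{\vee}\rangle}

\title{Weak faces and weights of highest weight modules,\\
via $\mathfrak{sl}_2$-strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be any highest weight module over a complex Kac--Moody algebra.
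Teja proved that the 212-closed subsets and the weak faces of the set of
weights of $V$ are exactly the sets of weights on the faces of its convex
hull. His proof is long, with eleven steps. We give a proof of about one
page, from $\mathfrak{sl}_2$-theory. The key point is that a 212-closed set
which cannot be lowered along a simple root remains 212-closed under the
corresponding reflection, even if this reflection is not a symmetry of the
weights. We also give short and complete proofs of the companion results:
(1)~the parabolic partial sum property, (2)~the Minkowski difference formula
for the weights of $V$, and (3)~the classification of weak faces and
212-closed subsets of finite and affine root systems. In (3) we correct the
statement in type $\widehat{A_2}$.
\end{abstract}

\section{Introduction}

In this note $\g=\n^-\oplus\mathfrak{h}\oplus\n^+$ is a Kac--Moody algebra
over $\mathbb{C}$, of arbitrary type unless we say otherwise. Its root
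system is $\Delta$ (imaginary roots included), its simple roots are
$\Pi=\{\alpha_i\mid i\in\I\}$ with $\I$ finite, its Chevalley generators
are $e_i,f_i,\alpha_i^\vee$, and its Weyl group $W$ is generated by the
simple reflections $s_i$. For $I\subseteq\I$ we write $I^c=\I\setminus I$,
$\Pi_I=\{\alpha_i\mid i\in I\}$, $\Delta_I^+=\Delta^+\cap\Z\Pi_I$ and
$W_I=\langle s_i\mid i\in I\rangle$. The symbol $\Z_{\geq0}S$ denotes the
set of finite sums of elements of $S$, including $0$.

The letter $V$ always denotes a nonzero highest weight $\g$-module, with
highest weight $\lambda\in\mathfrak{h}^*$, highest weight vector $v$, set of
weights $\wt V$ and simple quotient $L(\lambda)$. Put
\[
\wt_I V=\wt V\cap(\lambda-\Z_{\geq0}\Pi_I),\qquad
I_V=\{i\in\I\mid f_i\text{ is locally nilpotent on }V\}.
\]
Our aim is to simplify the proofs of the results presented by Teja in
\cite{T22} for finite and affine types, and proved in full in
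\cite{T20,T23}.

\subsection{The parabolic partial sum property and the weight formula}

The parabolic partial sum property breaks a positive root into roots that
each involve exactly one simple root from a prescribed set, in such a way
that the partial sums are roots. Teja used it to find the minimal generators
of the cone in the formula of Khare and Dhillon--Khare \cite{Kh,DK} for
$\wt L(\lambda)$, and to extend that formula to every $V$
\cite{T20,T24}. Further formulas for $\wt V$ are in \cite{KT}.

Sections~\ref{Spsp} and~\ref{Swt} prove these results. The property itself
follows from a standard argument of a few lines, for which we claim no
novelty. For the weight formula we keep the known base case, and carry out
the induction step along a single root string.

\subsection{Weak faces of weights and of root systems}

The following notions come from work of Chari, Greenstein, Dolbin and
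Ridenour on root systems \cite{CG,CDR}, and were developed by Khare and
Ridenour \cite{KR,Kh}. Fix a nonzero additive subgroup $\mathbb{A}$ of
$\mathbb{R}$.

\begin{definition}
Let $\emptyset\neq Y\subseteq X$ be subsets of a real vector space.
\begin{enumerate}
\item $Y$ is a \emph{maximizer subset} of $X$ if it is the set of points at
which some real linear functional attains its maximum on $X$.
\item $Y$ is a \emph{weak-$\mathbb{A}$-face} of $X$ if the following holds.
Whenever $\sum_k r_ky_k=\sum_l t_lx_l$ and $\sum_k r_k=\sum_l t_l$, for
finitely many $y_k\in Y$, $x_l\in X$ and positive $r_k,t_l\in\mathbb{A}$,
all the $x_l$ lie in $Y$.
\item $Y$ is \emph{212-closed} in $X$ if $y_1+y_2=x_1+x_2$, with
$y_1,y_2\in Y$ and $x_1,x_2\in X$, forces $x_1,x_2\in Y$.
\end{enumerate}
\end{definition}

Applying the functional to the relation in (2), and multiplying the relation
in (3) by a positive element of $\mathbb{A}$, we see that
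\begin{equation}\label{Eeasy}
\text{maximizer subset}\implies\text{weak-$\mathbb{A}$-face}
\implies\text{212-closed}.
\end{equation}
The main theorem reverses these implications for weights.

\begin{theorem}[{Teja, \cite[Theorem 4.8]{T22},
\cite[Theorems A and B]{T23}}]\label{Tmain}
Let $V$ be any highest weight module over any Kac--Moody algebra.
\begin{enumerate}
\item[(a)] The maximizer subsets, the weak-$\mathbb{A}$-faces and the
212-closed subsets of $\wt V$ all coincide with the sets
\begin{equation}\label{Estd}
w(\wt_I V),\qquad w\in W_{I_V},\quad I\subseteq\I.
\end{equation}
\item[(b)] The maximizer subsets, the weak-$\mathbb{A}$-faces and the
212-closed subsets of $\conv(\wt V)$ all coincide with the convex hulls of
the sets \eqref{Estd}.
\end{enumerate}
\end{theorem}

Khare \cite[Theorem C]{Kh} obtained (a) for large classes of modules in
finite type. The only earlier proof of the general case that we know is in
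\cite[Sections 4 and 5]{T23}. It has a section of preparation followed by
eleven steps, and it draws on the weight formula. The proof in
Section~\ref{Sfaces} consists of two short lemmas and an induction. It uses
only the elementary Lemma~\ref{Lsl2}, and needs no weight formula, no
partial sum property and no prior knowledge of the faces of $\conv(\wt V)$.

Two of its ingredients have precedents. Spreading a 212-closed set along
simple roots (Lemma~\ref{Lspread}) goes back to \cite[Theorem 3.4]{Kh},
which treats sets containing $\lambda$ when $\lambda-\Pi\subseteq\wt V$.
Moving a face to standard position by the symmetry group $W_{I_V}$ is also
classical; see \cite{DK} and its references. The new step, as far as we
know, is Lemma~\ref{Lreflect}. It lets us reflect in $s_i$ \emph{without
knowing that $i\in I_V$}, and this membership is then deduced afterwards.

Section~\ref{Sfaces} ends by deducing the classification for finite and
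affine root systems. In type $\widehat{A_2}$ our answer differs from the one
stated in \cite{T22}; Remark~\ref{Rcorr} gives a counterexample to the
latter.

\section{The parabolic partial sum property}\label{Spsp}

For $x=\sum_i c_i\alpha_i$ and $I\subseteq\I$, let
$\hgt_I(x)=\sum_{i\in I}c_i$ and $\hgt(x)=\hgt_\I(x)$. Let $\Delta_{I,1}$ be
the set of roots of $I$-height one.

\begin{theorem}[{\cite[Theorems 2.1 and 2.3]{T22}}]\label{Tpsp}
Let $I\subseteq\I$, and let $\beta\in\Delta^+$ have $m=\hgt_I(\beta)>0$.
\begin{enumerate}
\item[(a)] The root space $\g_\beta$ is spanned by Lie words
$[x_m,[\cdots,[x_2,x_1]\cdots]]$ with $x_t\in\g_{\gamma_t}$,
$\gamma_t\in\Delta_{I,1}$ and $\sum_t\gamma_t=\beta$.
\item[(b)] We can write $\beta=\gamma_1+\dots+\gamma_m$ with
$\gamma_t\in\Delta_{I,1}$ and with every partial sum a root.
\item[(c)] If $m=1$ and $\beta\notin\Pi$, then
$\beta-\alpha_j\in\Delta_{I,1}$ for some $j\in I^c$.
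\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathfrak{b}$ be the subalgebra generated by the $e_j$ with $j\in I^c$.
Let $\mathfrak{a}$ be the subalgebra generated by the vectors
\begin{equation}\label{Egens}
(\ad e_{j_1})\cdots(\ad e_{j_k})\,e_i,\qquad
i\in I,\quad k\geq0,\quad j_1,\dots,j_k\in I^c.
\end{equation}
For $j\in I^c$, the derivation $\ad e_j$ preserves this set of generators,
hence preserves $\mathfrak{a}$. So $\mathfrak{b}+\mathfrak{a}$ is a
subalgebra of $\n^+$ containing every Chevalley generator of $\n^+$, and
therefore equals $\n^+$. Now $\mathfrak{b}$ has $I$-height zero, while the
vectors \eqref{Egens} have $I$-height one. Thus $\g_\beta$ is spanned by
right normed words of length $m$ in the vectors \eqref{Egens}, which gives
(a). The inner subwords of a nonzero word are nonzero, which gives (b). For
(c), take a nonzero vector \eqref{Egens} in $\g_\beta$ and let $j=j_1$.
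\end{proof}

\begin{remark}
This is the easy half of Lazard elimination
\cite[Chapter II, \S2.9]{Bou}, and it is a compressed form of the Jacobi
identity argument in \cite{T22}. In finite type, (a) is also contained in
\cite[Theorem 2.12]{Kos}.
\end{remark}

\section{The Minkowski difference formula for weights}\label{Swt}

We first collect the standard facts about $V$ used in the rest of the note.

\begin{lemma}\label{Lsl2}
Let $x\in\wt V$, $i\in\I$ and $m=\pair{x}{i}$.
\begin{enumerate}
\item If $m\in\Z_{\geq0}$, then $x-k\alpha_i\in\wt V$ for all integers
$0\leq k\leq m$. In particular $s_ix\in\wt V$.
\item If $x-\alpha_i\notin\wt V$, then $m\in\Z_{\leq0}$ and $s_ix\in\wt V$.
\item If a vector that generates $V$ is killed by a power of $f_i$, then
$i\in I_V$.
\item The set $\wt V$ is $W_{I_V}$-stable. For $w\in W_{I_V}$, every nonzero
vector of weight $w\lambda$ generates $V$.
\end{enumerate}
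\end{lemma}

\begin{proof}
Take $0\neq u\in V_x$. Since the weights of $V$ are bounded above, there is
a largest $p\geq0$ with $u'=e_i^pu\neq0$. In (1), $u'$ is an
$\mathfrak{sl}_2$-highest weight vector of weight $m+2p$, so $f_i^lu'\neq0$
for $0\leq l\leq m+2p$. Take $l=p+k$. In (2), $f_iu=0$, so $u$ is the lowest
weight vector of a finite-dimensional simple $\mathfrak{sl}_2$-module. Hence
$m=-p$, and $u'$ has weight $s_ix$.

Since $\ad f_i$ is locally nilpotent on $\g$, the vectors killed by a power
of $f_i$ form a submodule \cite[Lemmas 3.4 and 3.5]{Kac}. This proves (3).
If $i\in I_V$, then $e_i$ and $f_i$ are locally nilpotent on every submodule
of $V$, so the weights of every submodule are $s_i$-stable. A submodule
having $w\lambda$ as a weight therefore contains $v$. This proves (4).
\end{proof}

Let $J_\lambda=\{j\in\I\mid\pair{\lambda}{j}\in\Z_{\geq0}\}$. By
$\mathfrak{sl}_2$-theory, $I_V\subseteq J_\lambda$ for every $V$.

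\begin{theorem}[{\cite[Theorems 3.2 and 3.3]{T22}}]\label{Twt}
Put $J=J_\lambda$ and $C=\Z_{\geq0}(\Delta^+\setminus\Delta_J^+)$. Then
$\Delta_{J^c,1}$ is the unique minimal generating set of $C$, and
\[
\wt V=\wt_JV-C=\wt_JV-\Z_{\geq0}\Delta_{J^c,1}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{Tpsp}(b), $\Delta_{J^c,1}$ generates $C$. Nonzero elements
of $C$ have positive $J^c$-height, so every generating set contains
$\Delta_{J^c,1}$. Note also that $C$ is $W_J$-stable, because $W_J$
preserves $\Delta$ and $\hgt_{J^c}$.

The inclusion $\wt V\subseteq\wt_JV-C$ follows from the
Poincar\'e--Birkhoff--Witt theorem, by placing the root vectors for
$-\Delta_J^+$ on the right. Conversely, we show that $\mu-\gamma\in\wt V$
for all $\mu\in\wt_JV$ and $\gamma\in C$, by induction on $\hgt(\gamma)$.

\emph{Case 1: $\gamma\in\Z_{\geq0}\Pi_{J^c}$.} We use the commutation
argument known from \cite{Kh} and \cite[Lemma 4.2]{T20}. Let $G$ be a
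product of $f_i$'s of weight $-\gamma$. Every nonzero vector generates
$L(\lambda)$, so by Lemma~\ref{Lsl2}(3) each $f_i$ with $i\in J^c$ is
injective on $L(\lambda)$. Hence $Gv$ has nonzero image in $L(\lambda)$. By
simplicity of $L(\lambda)$, some product $E$ of $e_i$'s, of weight $\gamma$,
satisfies $EGv=cv$ with $c\neq0$. Choose a product $F$ of $f_j$'s, $j\in J$,
with $0\neq Fv\in V_\mu$. Since $E$ involves only indices in $J^c$, it
commutes with $F$. Thus $E(FGv)=cFv\neq0$, and so
$0\neq FGv\in V_{\mu-\gamma}$.

\emph{Case 2: $\gamma\notin\Z_{\geq0}\Pi_{J^c}$.} Write $\gamma$ as a sum of
roots in $\Delta_{J^c,1}$. One of them is not simple, so
Theorem~\ref{Tpsp}(c) gives $j\in J$ with $\gamma-\alpha_j\in C$. If
$\mu-\alpha_j\in\wt V$, apply the induction hypothesis to $\mu-\alpha_j$ and
$\gamma-\alpha_j$. Otherwise Lemma~\ref{Lsl2}(2) gives
$n=-\pair{\mu}{j}\in\Z_{\geq0}$ and $\mu+n\alpha_j\in\wt_JV$. Let $k\geq1$
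be the largest integer with $\gamma'=\gamma-k\alpha_j\in C$. From
$s_j\gamma\in C$ we get $\pair{\gamma}{j}\leq k$, that is,
$\pair{\gamma'}{j}\leq-k$. By induction $x=\mu+n\alpha_j-\gamma'$ is a
weight, and $\pair{x}{j}$ is an integer $\geq n+k$. By
Lemma~\ref{Lsl2}(1), $\mu-\gamma=x-(n+k)\alpha_j$ is a weight.
\end{proof}

\begin{remark}
For $V=L(\lambda)$, the weight spaces indexed by $\wt_JV$ add up to a
highest weight module over the Levi subalgebra of $J$. This module is killed
by the $e_i$ with $i\in J^c$. So its singular vectors are singular for $\g$,
and it is the simple module $L_J(\lambda)$. Theorem~\ref{Twt} thus gives the
minimal description
$\wt L(\lambda)=\wt L_J(\lambda)-\Z_{\geq0}\Delta_{J^c,1}$.

The set $\Delta_{J^c,1}$ is clearly finite in finite type. It is finite in
affine type too: the roots lie in finitely many cosets of $\Z\delta$ (see
Section~\ref{Sroots}), and $\hgt_{J^c}(\delta)>0$ unless $J^c=\emptyset$.
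\end{remark}

\section{Weak faces and 212-closed subsets}\label{Sfaces}

\subsection{Weights and their convex hull}

In this subsection $X=\wt V$. For $Y\subseteq X$, record the directions in
which some point of $Y$ can be raised or lowered inside $X$:
\[
U(Y)=\{i\in\I\mid(Y+\alpha_i)\cap X\neq\emptyset\},\qquad
D(Y)=\{i\in\I\mid(Y-\alpha_i)\cap X\neq\emptyset\}.
\]

\begin{lemma}\label{Lspread}
If $Y$ is 212-closed in $X$ and $U(Y)\subseteq D(Y)$, then $Y=\wt_IV$ for
$I=U(Y)$.
\end{lemma}

\begin{proof}
Let $i\in I$, and choose $y_+,y_-\in Y$ with $y_+ +\alpha_i\in X$ and
$y_- -\alpha_i\in X$. For $y\in Y$, the identities
\[
y+y_-=(y+\alpha_i)+(y_- -\alpha_i),\qquad
y+y_+=(y-\alpha_i)+(y_+ +\alpha_i)
\]
show that a step by $\pm\alpha_i$ from $Y$ which stays in $X$ must stay in
$Y$.

Since $V$ is spanned by products of $f_i$'s applied to $v$, every $x\in X$
is joined to $\lambda$ by a chain in $X$ that rises by one simple root at
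each step. Suppose $x\in Y$. The first step is in a direction from $I$, by
the definition of $U(Y)$. It therefore lands in $Y$, and the same applies to
each later step. Hence $\lambda\in Y$ and $x\in\wt_IV$. Conversely, if
$x\in\wt_IV$, then all steps are in directions from $I$, and descending the
chain from $\lambda\in Y$ gives $x\in Y$.
\end{proof}

\begin{lemma}\label{Lreflect}
Let $Y$ be 212-closed in $X$, and let $i\notin D(Y)$. Then
$\pair{y}{i}\in\Z_{\leq0}$ for all $y\in Y$, and $s_iY$ is a 212-closed
subset of $X$.
\end{lemma}

\begin{proof}
Lemma~\ref{Lsl2}(2) gives the first assertion and the inclusion
$s_iY\subseteq X$. It follows that $\pair{x}{i}\in\Z$ for all $x\in X$,
because $X\subseteq Y+\Z\Pi$.

Suppose $s_iy_1+s_iy_2=x_1+x_2$ with $y_1,y_2\in Y$ and $x_1,x_2\in X$. Put
$m_t=\pair{x_t}{i}$ and $N=m_1+m_2=-\pair{y_1+y_2}{i}\geq0$. Applying $s_i$
gives
\[
y_1+y_2=s_ix_1+s_ix_2=(x_1-N\alpha_i)+x_2.
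\]
If $m_2<0$, then $m_1\geq N+1$, so Lemma~\ref{Lsl2}(1) puts both
$x_1-N\alpha_i$ and $x_1-(N+1)\alpha_i$ in $X$. The former lies in $Y$ by
212-closedness, and then the latter contradicts $i\notin D(Y)$. Hence
$m_2\geq0$, and by symmetry $m_1\geq0$. Now $s_ix_1,s_ix_2\in X$ by
Lemma~\ref{Lsl2}(1). So they lie in $Y$, that is, $x_1,x_2\in s_iY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(a)]
Let $\psi$ be a real linear functional on $\mathfrak{h}^*$ that is $0$ on
$\Pi_I$ and $1$ on $\Pi_{I^c}$. For $w\in W_{I_V}$, the set $w(\wt_IV)$ is
the maximizer subset of $\psi\circ w^{-1}$ on $X$. In view of \eqref{Eeasy},
it remains to show that every 212-closed $Y\subseteq X$ has the form
\eqref{Estd}.

We use induction on the nonnegative integer
\[
d(Y)=\min_F\ \sum_{y\in F}\hgt(\lambda-y),
\]
where $F$ runs over the finite subsets of $Y$ with the same real affine span
as $Y$. Such subsets exist because $\dim\mathfrak{h}<\infty$.

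If $U(Y)\subseteq D(Y)$, Lemma~\ref{Lspread} finishes the proof. Otherwise
pick $i\in U(Y)\setminus D(Y)$, and $y_0\in Y$ with $y_0+\alpha_i\in X$. By
Lemma~\ref{Lreflect}, $s_iY$ is 212-closed in $X$ and
$\pair{\,\cdot\,}{i}\leq0$ on $Y$. Moreover $\pair{y_0}{i}\neq0$, since
otherwise Lemma~\ref{Lsl2}(1), applied to $y_0+\alpha_i$, would give
$y_0-\alpha_i\in X$. Take $F$ attaining $d(Y)$. Its affine span contains
$y_0$, so $\pair{\,\cdot\,}{i}$ is negative somewhere on $F$. Since $s_iF$
has the same affine span as $s_iY$,
\[
d(s_iY)\leq\sum_{y\in F}\hgt(\lambda-s_iy)
=d(Y)+\sum_{y\in F}\pair{y}{i}<d(Y).
\]
By induction, $s_iY=w(\wt_IV)$ for some $w\in W_{I_V}$ and $I\subseteq\I$.

In particular $w\lambda=s_iy=y+n\alpha_i$ for some $y\in Y$ and
$n\in\Z_{\geq0}$. As $i\notin D(Y)$, we have
$f_i^{n+1}V_{w\lambda}\subseteq V_{y-\alpha_i}=0$. Parts (4) and (3) of
Lemma~\ref{Lsl2} now give $i\in I_V$. So $Y=s_iw(\wt_IV)$ has the form
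\eqref{Estd}.
\end{proof}

The passage to convex hulls is the general fact \cite[Theorem 2.3(a)]{T23},
whose short proof we include.

\begin{proof}[Proof of Theorem~\ref{Tmain}(b)]
The maximizer subset of $\psi\circ w^{-1}$ on $\conv X$ is the convex hull
of $w(\wt_IV)$. By \eqref{Eeasy} and part (a), it suffices to show that a
212-closed subset $Y$ of $\conv X$ equals $\conv(Y\cap X)$. Indeed, the set
$Y\cap X$ is then nonempty, and it is 212-closed in $X$.

For $a,b\in\conv X$ write $p(t)=(1-t)a+tb$. If $a,b\in Y$, then
$a+b=p(t)+p(1-t)$ for $0\leq t\leq1$, so $Y$ is convex. Next suppose that
$p(t)\in Y$ for some $0<t\leq1$. We claim that $b\in Y$. If $t<\frac12$,
then $2p(t)=a+p(2t)$ gives $p(2t)\in Y$. After repeated doubling we may
assume $t\geq\frac12$, and then $2p(t)=p(2t-1)+b$ proves the claim. So if a
point of $Y$ is a convex combination of points of $X$ with positive
coefficients, all those points lie in $Y$. Thus $Y=\conv(Y\cap X)$.
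\end{proof}

\subsection{Finite and affine root systems}\label{Sroots}

A subset of $X$ is called \emph{proper} if it is neither empty nor equal to
$X$. For an irreducible finite root system $\Delta$ with highest root
$\theta$, let $\mathcal{F}(\Delta)$ be the family of sets
$w(\wt_IL(\theta))$ with $w\in W$ and $I\subsetneq\I$.

For $\Delta$ of affine type $X_\ell^{(r)}$, let $\mathring\Delta\subset
\Delta$ be the underlying irreducible finite root system. Let $\delta$ be
the smallest positive imaginary root; it is not in the span of
$\mathring\Delta$. Put $r_\alpha=r$ for long $\alpha\in\mathring\Delta$ and
$r_\alpha=1$ for short $\alpha$, where all roots count as long if there is
only one length. By \cite[Theorem 5.6 and Proposition 6.3]{Kac}, the roots
are:
\begin{enumerate}
\item[(i)] the nonzero elements of $\Z\delta$;
\item[(ii)] the elements of $\alpha+r_\alpha\Z\delta$, for
$\alpha\in\mathring\Delta$;
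\item[(iii)] in type $A_{2\ell}^{(2)}$ only, the vectors
$\frac12(\alpha+n\delta)$ with $\alpha\in\mathring\Delta$ long and $n$ odd.
\end{enumerate}
For $Z\subseteq\mathring\Delta$ put
$\widehat Z=\bigcup_{\alpha\in Z}(\alpha+r_\alpha\Z\delta)$.

\begin{theorem}[{cf.\ \cite[Theorem 4.7]{T22}}]\label{Troots}
Let $X=\Delta$ or $X=\Delta\sqcup\{0\}$.
\begin{enumerate}
\item[(a)] Let $\g$ be finite-dimensional and simple. The proper
weak-$\mathbb{A}$-faces of $X$ are the members of $\mathcal{F}(\Delta)$. So
are the proper 212-closed subsets, except when $X=\Delta$ has type $A_2$. In
that case the additional ones are the $W$-conjugates of
\begin{equation}\label{Eextra}
\{\alpha_1,\alpha_2\},\qquad
\{\alpha_1,\alpha_2,\alpha_1+\alpha_2\},\qquad
\{\alpha_1,\alpha_2,-\alpha_1-\alpha_2\}.
\end{equation}
\item[(b)] Let $\g$ be of affine type. The proper weak-$\mathbb{A}$-faces
and the proper 212-closed subsets of $X$ both coincide with the sets
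$\widehat Z$ for $Z\in\mathcal{F}(\mathring\Delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $y+(-y)=x+(-x)$ for all $x\in X$, we have:
\begin{equation}\label{Eopp}
\text{a proper 212-closed subset of $X$ never contains both $y$ and $-y$.}
\end{equation}
In particular it does not contain $0$.

(a) For $X=\Delta\sqcup\{0\}=\wt L(\theta)$, apply Theorem~\ref{Tmain}(a).
Here $\wt_IL(\theta)$ is proper exactly when $I\neq\I$, since
$\theta-(-\theta)$ involves every simple root. By \eqref{Eopp}, each
$Z\in\mathcal{F}(\Delta)$ is thus the maximizer subset of a functional with
\emph{positive} maximum. It is also a proper maximizer subset of $\Delta$.

Now let $Y$ be proper and 212-closed in $\Delta$. If no sum of two elements
of $Y$ is a root, then \eqref{Eopp} shows that $Y$ is 212-closed in
$\Delta\sqcup\{0\}$, so $Y\in\mathcal{F}(\Delta)$. Suppose instead that
$\alpha,\beta\in Y$ and $\gamma=\alpha+\beta\in\Delta$. The relation
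$2\alpha+2\beta=3\gamma+(-\gamma)$, multiplied by a positive element of
$\mathbb{A}$, shows with \eqref{Eopp} that $Y$ is not a
weak-$\mathbb{A}$-face. We claim that $\Delta$ has type $A_2$.

If not, irreducibility gives a root
$\eta\notin\{\pm\alpha,\pm\beta,\pm\gamma\}$ that is not orthogonal to both
$\alpha$ and $\beta$. After exchanging $\alpha,\beta$ and negating $\eta$ if
necessary, we have $(\eta,\alpha)>0$. Put
\[
\zeta=-\eta\ \text{ if }(\eta,\beta)<0,\qquad
\zeta=\eta-\alpha\ \text{ if }(\eta,\beta)\geq0;
\]
in the second case $(\eta,\gamma)>0$. Two nonproportional roots with
positive inner product differ by a root \cite[Lemma 9.4]{Hum}. So in both
cases $\zeta$, $\alpha+\zeta$ and $\beta-\zeta$ are roots. The last two add
up to $\alpha+\beta$, so they lie in $Y$. Then
\[
(\alpha+\zeta)+\beta=\gamma+\zeta,\qquad
\alpha+(\beta-\zeta)=\gamma+(-\zeta)
\]
give $\pm\zeta\in Y$, contrary to \eqref{Eopp}. This proves the claim.

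In type $A_2$ the roots lie on a circle, and a chord that is not a diameter
is determined by its midpoint. So every nonempty subset without an opposite
pair is 212-closed. Those containing two roots whose sum is a root are
exactly the $W$-conjugates of the sets \eqref{Eextra}.

(b) Let $Z\in\mathcal{F}(\mathring\Delta)$ be the maximizer subset of
$\psi$, with maximum $c>0$. Redefine $\psi$ outside the span of
$\mathring\Delta$ so that $\psi(\delta)=0$. Then $\psi$ vanishes on
$\Z\delta$ and is at most $c/2$ on the roots (iii). So $\widehat Z$ is a
proper maximizer subset of $X$.

Conversely, let $Y$ be proper and 212-closed in $X$. The relation
$2(n\delta)=3n\delta+(-n\delta)$ and \eqref{Eopp} show that
$Y\cap\Z\delta=\emptyset$. A root $y$ of kind (iii) satisfies
$2y=\alpha+n\delta$, so it cannot lie in $Y$ either. For
$y\in Y\cap(\alpha+r_\alpha\Z\delta)$, the relations
$2y=(y+kr_\alpha\delta)+(y-kr_\alpha\delta)$ give
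$\alpha+r_\alpha\Z\delta\subseteq Y$. Hence $Y=\widehat Z$ for
$Z=Y\cap\mathring\Delta$, which is proper and 212-closed in
$\mathring\Delta$. If $z_1+z_2=\gamma\in\mathring\Delta$ with
$z_1,z_2\in Z$, then $z_1+z_2=(\gamma-r_\gamma\delta)+r_\gamma\delta$ puts
$r_\gamma\delta$ in $Y$, which is impossible. As in (a), we conclude that
$Z\in\mathcal{F}(\mathring\Delta)$.
\end{proof}

\begin{remark}\label{Rcorr}
Outside type $\widehat{A_2}$, parts (a) and (b) together show that the
proper 212-closed subsets of $\Delta$ are the lifts $\widehat Z$ of those of
$\mathring\Delta$, as in \cite[Theorem 4.7(c)]{T22}. In type
$\widehat{A_2}$, that theorem also lists the lifts of the sets
\eqref{Eextra} as 212-closed in $\Delta$. They are not. Each contains
$\alpha_1$ and $\alpha_2$ but not the root $\delta$, whereas
\[
\alpha_1+\alpha_2=(\alpha_1+\alpha_2-\delta)+\delta .
\]
These lifts are 212-closed in the set $\mathring\Delta+\Z\delta$ of
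\emph{real} roots, as one sees by reducing modulo $\delta$. For full root
systems of finite or affine type, $A_2$ is the only exception.
\end{remark}

\end{document}
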